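\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,array,booktabs}
\allowdisplaybreaks[4]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\tq}{\tilde q}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\wid}{\mathrm{wd}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Nahm's Conjecture in Rank Two]{Nahm's Conjecture for Rank Two Matrices with Nonnegative Integer Entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11P84, 11F03, 11G55, 33D15, 52C05}
\keywords{Nahm sums; Nahm's conjecture; dilogarithm; angle structures; lattice-free convex sets}

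\begin{abstract}
Nahm's problem asks which positive definite matrices give rise to modular Nahm sums. We solve it for $2\times2$ matrices with nonnegative integer entries, allowing arbitrary rational linear terms. Up to interchanging the indices there are exactly six such matrices. In particular, Nahm's conjecture holds for this class, although it fails for rational $2\times 2$ matrices. The main step is an asymptotic formula along horocycles. It shows that, outside a few explicit families, these Nahm sums grow exponentially at a rate given by a hyperbolic volume.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}
It is rare for a $q$-hypergeometric series to be modular, and it is difficult to decide when this happens. Nahm \cite{Nahm} posed this question for the series
\begin{align}\label{eq-Nahm}
f_{A,B,C}(\tau):=\sum_{n\in\N^r}\frac{q^{\frac12n^{\mathrm T}An+B\cdot n+C}}{(q;q)_{n_1}\cdots(q;q)_{n_r}},
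\end{align}
where $A\in\Q^{r\times r}$ is symmetric and positive definite, $B\in\Q^r$ and $C\in\Q$. Our notation is $\N=\{0,1,2,\dots\}$, $e(x)=e^{2\pi ix}$, $q^s=e(s\tau)$ with $\Im\tau>0$, and $(x;q)_n=\prod_{j=0}^{n-1}(1-xq^j)$. We call $A$ \textit{modular} if, for some $B$ and $C$, the Nahm sum $f_{A,B,C}$ is invariant under a subgroup of finite index in $\mathrm{SL}(2,\Z)$.

Nahm's conjecture, as formulated by Zagier \cite[Ch.\ II.3]{Zagier}, describes the modular matrices by means of the equations
\begin{align}\label{eq-system}
1-z_i=\prod_{j=1}^rz_j^{A_{ij}},\qquad z_i\in\mathbb{C}\setminus\{0,1\},\quad 1\le i\le r.
\end{align}
It asserts that $A$ is modular if and only if every solution defines a torsion element of the Bloch group. Equivalently, every solution should satisfy $\sum_iD(z_i)=0$, where
\[
D(z):=\Im\Li(z)+\arg(1-z)\log|z|
\]
is the Bloch--Wigner function.

Zagier \cite{Zagier} proved the conjecture for $r=1$, where the modular matrices are $1/2$, $1$ and $2$. For $r=2$ he obtained a list of candidates from a computer search, extending earlier work of Terhoeven. Their modularity was established in a series of papers, including \cite{VZ,Wang,CRW}. A further search among integer matrices was made by Gang, Kim, Park and Stubbs \cite{GKPS}.

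Much less is known about the completeness of these lists. Vlasenko and Zwegers \cite{VZ} used asymptotic expansions at $q=1$ to study rank two matrices with equal diagonal entries. They also found counterexamples to Nahm's conjecture, with rational entries in rank two and with integer entries in rank four. Calegari, Garoufalidis and Zagier \cite{CGZ} proved in every rank that, if $A$ is modular, then the solution of \eqref{eq-system} in $(0,1)^r$ is torsion. This condition is not sufficient. For instance, it holds for $\left(\begin{smallmatrix}8&5\\5&4\end{smallmatrix}\right)$, which is not modular \cite{Zagier}. Moreover, it says nothing about solutions that are not Galois conjugate to the positive one.

In this paper we settle the problem for all positive definite matrices
\begin{align}\label{eq-A}
A=\begin{pmatrix}a&b\\b&d\end{pmatrix},\qquad a,b,d\in\N,\quad a\ge d.
\end{align}
We abbreviate such a matrix as $(a,b,d)$. The assumption $a\geq d$ only fixes the order of the indices.

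\begin{theorem}\label{thm-main}
For a positive definite matrix \eqref{eq-A}, the following are equivalent.
\begin{enumerate}
\item $A$ is modular.
\item Every solution of \eqref{eq-system} satisfies $D(z_1)+D(z_2)=0$.
\item $A$ is one of
\[
\begin{pmatrix}1&0\\0&1\end{pmatrix},\
\begin{pmatrix}2&0\\0&1\end{pmatrix},\
\begin{pmatrix}2&0\\0&2\end{pmatrix},\
\begin{pmatrix}2&1\\1&1\end{pmatrix},\
\begin{pmatrix}4&1\\1&1\end{pmatrix},\
\begin{pmatrix}4&2\\2&2\end{pmatrix}.
\]
\end{enumerate}
\end{theorem}

We do not treat matrices with negative or non-integral entries, so the full rank two problem is not settled here.

A modular function stays bounded as $\tau\to0$ along a horocycle. Apart from a few families, Theorem \ref{thm-main} follows from the failure of this property.

\begin{theorem}\label{thm-growth}
Let $A$ be a positive definite matrix \eqref{eq-A} such that
\begin{align}\label{eq-generic}
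a>d,\qquad (b,d)\notin\{(0,1),(0,2),(1,1)\},\qquad (a,b,d)\ne(4,2,2).
\end{align}
Then \eqref{eq-system} has a solution with $V:=D(z_1)+D(z_2)>1$ such that, for all $B\in\R^2$, $C\in\R$ and $Y>0$,
\[
0<\limsup_{X\to+\infty}e^{-VX/2\pi}\left|f_{A,B,C}\Big(\frac1{X-iY}\Big)\right|<\infty.
\]
\end{theorem}

Hence these sums are not even finite linear combinations of modular forms of arbitrary weights multiplied by powers of $q$.

The analytic tools come from quantum topology. The appearance of $q$-series in the variable $e(-1/\tau)$ as coefficients of such asymptotics was observed by Garoufalidis and Zagier \cite{GZ}; see also Wheeler \cite{Wheeler}. We combine Poisson summation with the saddle point method as Ohtsuki \cite{Ohtsuki} does. We find the saddle points by the volume maximization of Casson and Rivin \cite{Rivin}, which was used for the same purpose in \cite{BGP}. What remains is to show that dominant saddle points exist for every matrix in \eqref{eq-generic}, and that no choice of $B$ makes their contributions cancel. We reduce both questions to the geometry of lattice-free convex sets.

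Section \ref{sec-pre} recalls the facts we need about dilogarithms and convex sets. In Section \ref{sec-asym} we prove the asymptotic formula and show that its main term is nonzero. Section \ref{sec-class} goes through the matrices and completes the proofs of both theorems.

\section{Preliminaries}\label{sec-pre}
The function $D$ vanishes exactly on the real line, and it satisfies \cite[Ch.\ I]{Zagier}
\begin{align}\label{eq-D}
D\Big(\frac1{1-z}\Big)=D(z),\qquad D(z)+D(-z)=\frac12D(z^2).
\end{align}
The system \eqref{eq-system} has a unique solution in $(0,1)^r$ \cite{VZ}. We use the theorem of Calegari, Garoufalidis and Zagier in the following form.

\begin{lemma}\label{lem-CGZ}
(Cf.\ \cite{CGZ}.) If $A$ is modular and $z\in(0,1)^r$ solves \eqref{eq-system}, then $\sum_iD(\sigma z_i)=0$ for every embedding $\sigma:\Q(z_1,\dots,z_r)\to\mathbb{C}$.
\end{lemma}

Let $\Cl(\theta)=\Im\Li(e^{i\theta})$. Its maximum is $v_3=1.01494\ldots$. On the triangle
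\[
\mathcal T:=\{(\alpha,\beta):\alpha\geq0,\ \beta\geq0,\ \gamma:=1-\alpha-\beta\ge0\}
\]
we define
\[
v(\alpha,\beta):=\tfrac12\big(\Cl(2\pi\alpha)+\Cl(2\pi\beta)+\Cl(2\pi\gamma)\big),
\]
and we set $v=0$ outside $\mathcal T$. We call $\alpha,\beta,\gamma$ the \textit{angles}. The following facts are classical \cite{Rivin,Zagier}.
\begin{itemize}
\item The function $v$ is continuous and symmetric in the three angles. It vanishes on $\partial\mathcal T$, and its maximum is $v_3$.
\item Its Hessian is negative definite in the interior of $\mathcal T$.
\item If $\Im z>0$, $\arg z=\pi\alpha$ and $\arg(1-z)=-\pi\beta$, then $D(z)=v(\alpha,\beta)$.
\end{itemize}
By concavity, $v(\alpha,\beta)\ge v(m,m)$ whenever all three angles are at least $m\geq 0$. We record the values
\begin{equation}\label{eq-values}
\begin{gathered}
v(\tfrac16,\tfrac16)>0.676,\qquad v(\tfrac18,\tfrac18)>0.523,\qquad v(\tfrac1{12},\tfrac1{12})>0.356,\\
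v(\tfrac1{18},\tfrac1{18})>0.240,\qquad v(\tfrac13,\tfrac16)>0.845.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem-psi}
For $0<x<\frac12$ and $\eta\in\R$, let
\[
\psi(x,\eta,y):=\Im\Li(e(x+iy))+4\pi^2\eta y.
\]
Then $\partial_y^2\psi>0$. If $0<\eta<\frac12-x$, then $\psi$ has a minimum in $y$, equal to $v(2x,2\eta)$. For all other $\eta$ we have $\inf_y\psi\le0$.
\end{lemma}
\begin{proof}
Put $z=e(x+iy)$. Then $\partial_y\psi=2\pi(\arg(1-z)+2\pi\eta)$, and $\arg(1-z)$ increases with positive derivative from $2\pi x-\pi$ to $0$. At a zero of $\partial_y\psi$ we have $\psi=D(z)=v(2x,2\eta)$. For the last assertion, note that $\Im\Li(z)\to0$ as $y\to+\infty$. By the inversion formula, $\Im\Li(z)=4\pi^2(x-\frac12)y+o(1)$ as $y\to-\infty$.
\end{proof}

From now on $Y>0$ is fixed, $X\to+\infty$, and
\[
T=X-iY,\qquad \tau=1/T,\qquad \tq^{\,s}=e(-sT).
\]
Thus $|\tq|=e^{-2\pi Y}$ is constant. We need Faddeev's quantum dilogarithm \cite{Faddeev} in the normalization
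\begin{align}\label{eq-Psi}
\Psi(\xi):=\frac{(qe(\xi);q)_\infty}{(\tq e(T\xi);\tq)_\infty}
=\exp\int_{\R+i}\frac{e^{\xi w}}{(e^w-1)(1-e^{-\tau w})}\frac{dw}{w}.
\end{align}
The integral representation holds for $0<\Re\xi<1$. The residues at $2\pi im$ and $2\pi imT$, $m\ge1$, give the two products. Directly from the products we obtain
\begin{align}
\Psi(\xi-\tau)&=(1-e(\xi))\Psi(\xi),\label{eq-shift}\\
\frac1{(q;q)_n}&=\frac{(\tq;\tq)_\infty}{(q;q)_\infty}\cdot\frac{\Psi(n\tau-h)}{(\tq;\tq)_h},\qquad n,h\in\N.\label{eq-poch}
\end{align}

\begin{lemma}\label{lem-Psi}
Fix $\delta,L>0$. Uniformly for $\delta\le\Re\xi\le1-\delta$ and $\Im\xi\ge-L$,
\[
\Psi(\xi)=\exp\Big(\frac{T}{2\pi i}\Li(e(\xi))\Big)(1-e(\xi))^{-1/2}\big(1+O(X^{-1})\big).
\]
\end{lemma}
\begin{proof}
For large $X$ and $w\in\R+i$, the point $\tau w$ stays away from the nonzero multiples of $2\pi i$. Hence
\[
(1-e^{-\tau w})^{-1}=(\tau w)^{-1}+\tfrac12+O(|\tau w|)
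\]
uniformly in $w$. Insert this into \eqref{eq-Psi} and evaluate the first two integrals by residues.
\end{proof}

The \textit{width} of a compact convex set $\mathcal C\subset\R^2$ in the direction $w$ is
\[
\wid(w):=\max_{u\in\mathcal C}w\cdot u-\min_{u\in\mathcal C}w\cdot u.
\]
Its \textit{lattice width} is the minimum of $\wid(w)$ over $w\in\Z^2\setminus\{0\}$.

\begin{lemma}\label{lem-flat}
Let $\mathcal C$ be a compact convex set of lattice width $\omega$ whose interior is nonempty and contains no point of $\Z^2$.
\begin{enumerate}
\item (Hurkens \cite{Hurkens}.) We have $\omega\le1+2/\sqrt3<2.16$.
\item (Averkov and Wagner \cite{AW}.) If $1<\omega\le2$, then the area of $\mathcal C$ is at most $\omega^2/(2\omega-2)$.
\end{enumerate}
\end{lemma}

\section{Nahm sums along horocycles}\label{sec-asym}
Let $A$ be a positive definite matrix \eqref{eq-A}, and put $Q(\xi)=\frac12\xi^{\mathrm T}A\xi$. For $t=((\alpha_1,\beta_1),(\alpha_2,\beta_2))\in\mathcal T^2$, define
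\[
\vol(t):=v(\alpha_1,\beta_1)+v(\alpha_2,\beta_2),\qquad \kappa(t):=\tfrac12(A\alpha+\beta)\in\R^2.
\]
We call $A$ \textit{admissible} if some $t$ satisfies $\kappa(t)\in\Z^2$ and $\vol(t)>v_3$. Throughout this section $A$ is admissible.

\subsection{Saddle points}
For $k\in\kappa(\mathcal T^2)$, let $W(k)$ be the maximum of $\vol$ on $\kappa^{-1}(k)$. Let $V>v_3$ be the largest value of $W$ at a lattice point, and let $\mathcal K$ be the finite set of lattice points at which it is attained. Define
\[
S_k(\xi):=\Li(e(\xi_1))+\Li(e(\xi_2))-4\pi^2\big(Q(\xi)-k\cdot\xi\big).
\]
For $x\in(0,\frac12)^2$ we have
\begin{align}\label{eq-ImS}
\Im S_k(x+iy)=\psi(x_1,\eta_1,y_1)+\psi(x_2,\eta_2,y_2),\qquad \eta:=k-Ax.
\end{align}

Suppose that $k\in\R^2$ and $W(k)>v_3$. Since $\vol\le v_3$ on the boundary of $\mathcal T^2$, the maximum defining $W(k)$ is attained at a unique point, and this point is interior. Write its $\alpha$-coordinates as $2x_k$. Let $y_k$ minimize \eqref{eq-ImS} at $x=x_k$, and put $\xi_k=x_k+iy_k$.

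By Lemma \ref{lem-psi}, $\xi_k$ is a critical point of $\Im S_k$, and hence of $S_k$. Moreover,
\[
S_k(\xi_k)=4\pi^2s_k+iW(k)\quad\text{for some }s_k\in\R.
\]
For $k\in\mathcal K$, the critical point equations show that $z_j=e(\xi_{k,j})$ solves \eqref{eq-system}, and $D(z_1)+D(z_2)=V$.

The function $W$ is strictly concave on the convex set $\{W>v_3\}$. On this set $\xi_k$ depends smoothly on $k$ by the implicit function theorem, and the gradient of $k\mapsto s_k$ is $x_k$. The mean value theorem therefore gives, for $k,k'\in\mathcal K$,
\begin{align}\label{eq-mean}
s_{k'}-s_k=(k'-k)\cdot\bar x\quad\text{for some }\bar x\in(0,\tfrac12)^2.
\end{align}

\subsection{The asymptotic formula}
For $B\in\R^2$ and $k\in\Z^2$, let
\begin{align}\label{eq-g}
g_k:=\sum_{h\in\N^2}\frac{e(B\cdot h)\,\tq^{\,Q(h)+k\cdot h}}{(\tq;\tq)_{h_1}(\tq;\tq)_{h_2}}.
\end{align}

\begin{prop}\label{prop-asym}
There are nonzero constants $c_k$, $k\in\mathcal K$, such that
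\[
f_{A,B,0}(1/T)=e^{VT/2\pi}\,\tq^{-1/12}\Big(\sum_{k\in\mathcal K}c_k\tq^{\,s_k}g_k+o(1)\Big).
\]
\end{prop}
\begin{proof}
We call a quantity \textit{negligible} if it is $O(e^{V'X/2\pi})$ for some fixed $V'<V$. Put $\varepsilon=(V-v_3)/4$. Choose $0<\delta<1/12$ such that
\[
\Cl(2\pi x)\le\varepsilon\quad\text{for }x\in[-\delta,2\delta]\cup[\tfrac12-2\delta,1-\delta],
\]
and let $R=[2\delta,\frac12-2\delta]^2$. Taking $y=0$ in Lemma \ref{lem-psi} shows that $x_k$ is interior to $R$ for $k\in\mathcal K$. Fix smooth functions $\rho,\rho_1$ with values in $[0,1]$ and support in $(\delta,\frac12-\delta)^2$. We require that $\rho_1=1$ on $R$ and that $\rho=1$ near the support of $\rho_1$.

\textit{Step 1: splitting the sum.} For $n\in\N^2$, write $n\tau=h+\xi$ with $h\in\N^2$ and $x=\Re\xi\in[-\delta,1-\delta)^2$. Then
\[
\Im\xi=y^{(h)}(x):=(h+x)Y/X\ge0.
\]
We have $\tau Q(n)=TQ(\xi)+h^{\mathrm T}An-TQ(h)$, and $h^{\mathrm T}An$ is an integer. Hence \eqref{eq-poch} and the transformation law of the Dedekind eta function give
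\begin{align}\label{eq-split}
f_{A,B,0}(\tau)=-i\tau q^{1/12}\tq^{-1/12}\sum_{h\in\N^2}\frac{e(B\cdot h)\tq^{\,Q(h)}}{(\tq;\tq)_{h_1}(\tq;\tq)_{h_2}}F_h.
\end{align}
Here $F_h$ is the sum, over the $O(X^2)$ points $n$ belonging to $h$, of
\[
G(\xi):=\Psi(\xi_1)\Psi(\xi_2)\,e\big(TQ(\xi)+B\cdot\xi\big).
\]

We have $|1-e(\zeta)|\le1$ when $|\Re\zeta|\le\frac16$ and $\Im\zeta\ge0$. So if $|\Re\xi_j|\le\delta$, then \eqref{eq-shift} gives $|\Psi(\xi_j)|\le|\Psi(\xi_j+m\tau)|$, where $m\ge0$ is minimal with $\Re(\xi_j+m\tau)\ge\delta$. By Lemma \ref{lem-Psi}, it follows that $|F_h|\le e^{O(X)}$ uniformly in $h$. Since $Q$ is positive definite, the terms of \eqref{eq-split} with $|h|>X^{2/3}$ have a negligible sum.

Assume now that $|h|\le X^{2/3}$, so that $y^{(h)}=o(1)$. All estimates below are uniform in such $h$. The same argument gives
\[
|G(\xi)|\le e^{(V-3\varepsilon+o(1))X/2\pi}\quad\text{for }x\notin R.
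\]
We may therefore insert the factor $\rho(x)$ into $F_h$ with a negligible error. Poisson summation turns the resulting sum into
\begin{align}\label{eq-Poisson}
T^2\sum_{k\in\Z^2}\int_{y=y^{(h)}(x)}\rho(x)G(\xi)\,e\big(-Tk\cdot(\xi+h)\big)\,d\xi_1d\xi_2,
\end{align}
where $\xi=x+iy$. The integrands are holomorphic where $\rho=1$. By Stokes' theorem, we may deform the surface of integration over the support of $\rho_1$.

\textit{Step 2: large $k$.} Every derivative of fixed order of $\rho G$ along the surface is $O(e^{X})$. Repeated integration by parts shows that the terms with $|k|>e^{\varepsilon X/20}$ have a negligible sum.

By Lemma \ref{lem-Psi}, we can fix $\theta>0$ such that, for large $X$,
\[
|G(x+iy)|\le e^{(\Cl(2\pi x_1)+\Cl(2\pi x_2)+\varepsilon)X/2\pi}\qquad(x\in\operatorname{supp}\rho,\ |y|\le2\theta).
\]
Move the $k$-th surface to $y=y^{(h)}-\theta\rho_1k/|k|$. There the last factor in \eqref{eq-Poisson} has modulus $e^{-2\pi\theta\rho_1|k|X}$. If $|k|$ exceeds a suitable constant $K$, the integrand is $O(e^{(V-2\varepsilon)X/2\pi})$ both on and off $R$. Hence the terms with $K<|k|\le e^{\varepsilon X/20}$ also have a negligible sum. We take $K$ so large that $|k|\le K$ on $\mathcal K$.

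\textit{Step 3: bounded $k$.} Let $|k|\le K$. For a large constant $L$, let $y^*(x)$ minimize \eqref{eq-ImS} over $y\in[-L,L]^2$. This function is Lipschitz on the support of $\rho$, because $\partial_y^2\psi>0$. Move the surface to
\[
y=(1-\rho_1)y^{(h)}+\rho_1y^*.
\]
The integrand has modulus at most $e^{(\Im S_k+o(1))X/2\pi}$, since $|\tq^{\,k\cdot h}|=e^{o(X)}$. By convexity in $y$, we have $\Im S_k(x+iy)\le\Im S_k(x)+o(1)$ on the new surface. So the part with $x\notin R$ is negligible. The remaining part is $\tq^{\,k\cdot h}I_k$, where
\[
I_k:=\int_{x\in R,\ y=y^*(x)}G(\xi)\,e(-Tk\cdot\xi)\,d\xi_1d\xi_2
\]
does not depend on $h$.

By Lemma \ref{lem-psi} and Dini's theorem, $\max(0,\min_{|y|\le L}\psi)$ decreases to $v(2x,2\eta)$, locally uniformly, as $L\to\infty$. The continuous function
\[
V_k(x):=v(2x_1,2\eta_1)+v(2x_2,2\eta_2)
\]
is smaller than $V$ on $R$, except at $x=x_k$ when $k\in\mathcal K$. Thus, for $L$ large, $I_k$ is negligible if $k\notin\mathcal K$. If $k\in\mathcal K$, only a small neighborhood of $x_k$ contributes.

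On that neighborhood $y^*$ is the unconstrained minimizer. The smooth phase $S_k(x+iy^*(x))$ is stationary at $x_k$, and its imaginary part $V_k$ has negative definite Hessian. The Hessian of the phase is therefore nondegenerate. It equals $J^{\mathrm T}S_k''(\xi_k)J$, where $J=\partial\xi/\partial x$, so $\det J\ne0$. The amplitude $e(B\cdot\xi)\prod_j(1-e(\xi_j))^{-1/2}$ does not vanish. Laplace's method now gives
\[
I_k=T^{-1}e^{TS_k(\xi_k)/2\pi i}(ic_k+o(1))=T^{-1}e^{VT/2\pi}\tq^{\,s_k}(ic_k+o(1))
\]
with $c_k\ne0$.

We have shown that $F_h-T^2\sum_{k\in\mathcal K}\tq^{\,k\cdot h}I_k$ is negligible, uniformly for $|h|\le X^{2/3}$. The coefficients of $F_h$ in \eqref{eq-split} and the terms of \eqref{eq-g} are absolutely summable, uniformly in $X$. Substitution into \eqref{eq-split} completes the proof.
\end{proof}

\subsection{Nonvanishing of the main term}
The set $\mathcal K$ may have several elements, and the constants $c_k$ depend on $B$. To rule out cancellation, we first restrict the shape of $\mathcal K$. We call a vector \textit{mixed} if one coordinate is positive and the other is negative. Let $e_1,e_2$ be the standard basis of $\Z^2$.

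\begin{lemma}\label{lem-shape}
The difference of two distinct points of $\mathcal K$ is primitive. If it is mixed, then one of its coordinates is $\pm1$. Any three distinct points of $\mathcal K$ span a triangle of area $\frac12$.
\end{lemma}
\begin{proof}
Assume that $\mathcal K$ has at least two points. Let $\Sigma=\{t\in\mathcal T^2:\vol(t)\ge V\}$ and $\mathcal C=\kappa(\Sigma)$. By strict concavity, $W>V$ at every inner point of a segment in $\mathcal C$. Such a point is therefore not a lattice point. This proves the first and last assertions, and it shows that Lemma \ref{lem-flat} applies to $\mathcal C$.

We claim that the widths of $\mathcal C$ satisfy
\begin{align}\label{eq-monotone}
\wid(w+w')\ge\wid(w)\qquad\text{for }w,w'\in\N^2.
\end{align}
The coefficients of $\alpha_j,\beta_j,\gamma_j$ in $2w\cdot\kappa$ are $(Aw)_j\ge w_j\ge0$, because $b\geq0$. The set $\Sigma$ is invariant under permutations of the angles in either factor. Hence $w\cdot\kappa$ attains its maximum on $\Sigma$ at a point $t^+$ with $\alpha_j\ge\beta_j\ge\gamma_j$. It attains its minimum at a point $t^-$ with $\alpha_j\le\beta_j\le\gamma_j$. Let $t^0$ be the point with all angles $\frac13$. Chebyshev's sum inequality gives
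\[
w'\cdot\kappa(t^+)\ge w'\cdot\kappa(t^0)\ge w'\cdot\kappa(t^-),
\]
and \eqref{eq-monotone} follows.

Now suppose that two points of $\mathcal K$ differ by $(u_1,-u_2)$ with $u_1,u_2\ge2$. Then $\wid(w)\ge4$ for every mixed integer vector $w$. By Lemma \ref{lem-flat}(1) and \eqref{eq-monotone}, $\wid(e_j)<2.16$ for some $j$. The two cases are alike, so let $j=1$. Then $u_1=2$, and $u_2\ge3$ is odd.

Let $m$ be the midpoint of the two points, and put $w=(u_2,2)$. Give a point $p$ the coordinates $\lambda=p_1-m_1$ and $\mu=w\cdot(p-m)$. In these coordinates $\mathcal C$ contains $(\pm1,0)$, and $|\lambda|<1.16$ on $\mathcal C$. The points $(0,\pm1)$ are lattice points, so $|\mu|\le1$ on $\mathcal C\cap\{\lambda=0\}$. Join a point of $\mathcal C$ to whichever of $(\pm1,0)$ lies on the other side of the line $\lambda=0$. This gives $|\mu|\le1+|\lambda|$, and hence $\wid(w)<4.32$. But \eqref{eq-monotone} gives $\wid(w)\ge u_2\wid(e_1)\ge6$, a contradiction.
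\end{proof}

\begin{prop}\label{prop-nonzero}
If $a>d$, then $\sum_{k\in\mathcal K}c_k\tq^{\,s_k}g_k$ is a nonzero series in real powers of $\tq$, for any nonzero constants $c_k$.
\end{prop}
\begin{proof}
Each $k\in\mathcal K$ has positive coordinates, so $g_k\in1+\tq^{1/2}\mathbb{C}[[\tq^{1/2}]]$. Suppose that the sum vanishes. Then so does its part over any set $\mathcal K'\subset\mathcal K$ defined by one value of $s_k$ modulo $\frac12\Z$. Fix such a nonempty set.

The least value of $s_k$ on $\mathcal K'$ must be attained at two points $k,k'$. By \eqref{eq-mean} their difference is mixed. Using Lemma \ref{lem-shape}, we may write
\[
k'=k+(u_1,-u_2),\qquad \min(u_1,u_2)=1.
\]

Suppose that $\mathcal K'$ contains a third point $k''$. The primitive vectors $k''-k$ and $k''-k'$ are not of the form $\pm e_j$, by \eqref{eq-mean}. Each has determinant $\pm1$ with $k'-k$, so neither has two nonzero coordinates of the same sign. Thus all differences among the three points are mixed. If we order the points by their first coordinates, the outer two differ by at least $2$ in each coordinate. This contradicts Lemma \ref{lem-shape}.

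Hence $\mathcal K'=\{k,k'\}$, and comparing leading terms gives $g_k=g_{k'}$. The $h$-th summands of $g_k$ and $g_{k'}$ begin at the exponents
\[
E(h)=Q(h)+k\cdot h,\qquad E'(h)=Q(h)+k'\cdot h.
\]
Both functions are strictly increasing in $h_1$ and $h_2$. Also $E(e_1)<E'(e_1)$ and $E'(e_2)<E(e_2)$. So the lowest nonconstant terms of $g_k-g_{k'}$ can cancel only if
\[
E(e_1)=E'(e_2)=:\lambda\qquad\text{and}\qquad e(B_1)=e(B_2).
\]
These two summands then cancel completely. We have $\lambda>1$ and
\begin{align*}
E(h)&=\lambda(h_1+h_2)+u_2h_2+a\tbinom{h_1}2+bh_1h_2+d\tbinom{h_2}2,\\
E'(h)&=\lambda(h_1+h_2)+u_1h_1+a\tbinom{h_1}2+bh_1h_2+d\tbinom{h_2}2.
\end{align*}
If $u_1\ne u_2$, the lowest remaining exponent is $\lambda+1$, and it occurs only once. If $u_1=u_2=1$, all summands with $h_1,h_2\le1$ cancel. The lowest remaining exponent is then $E'(2e_2)=2\lambda+d$, and it occurs only once because $a>d$. In both cases $g_k\ne g_{k'}$, a contradiction.
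\end{proof}

\section{Classification of the matrices}\label{sec-class}
\subsection{Admissible matrices}
\begin{prop}\label{prop-adm}
Every positive definite matrix \eqref{eq-A} satisfying \eqref{eq-generic} is admissible.
\end{prop}
\begin{proof}
We first treat four matrices directly. In each row below, $\vol(t)>v_3$ by \eqref{eq-values}.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{cccc}
\toprule
$(a,b,d)$&$(\alpha_1,\beta_1)$&$(\alpha_2,\beta_2)$&$\kappa(t)$\\
\midrule
$(4,1,2)$&$(1/4,1/6)$&$(5/6,1/12)$&$(1,1)$\\
$(5,3,2)$&$(1/3,1/6)$&$(1/18,8/9)$&$(1,1)$\\
$(6,3,2)$&$(7/12,1/4)$&$(1/12,1/12)$&$(2,1)$\\
$(9,7,6)$&$(1/12,1/12)$&$(1/6,5/12)$&$(1,1)$\\
\bottomrule
\end{tabular}
\end{center}
For every other matrix we find $t$ with $\kappa(t)\in\Z^2$ and all six angles at least $\frac18$. This suffices, since $2v(\frac18,\frac18)>v_3$.

If $b=0$, then $a,d\ge3$. The values of $a\alpha_1+\beta_1$ fill the interval $[\frac{a+1}8,\frac{6a+1}8]$, which contains an even integer. The same holds for $d$. So assume that $b\ge1$.

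Let $P$ be the Minkowski sum of the triangle with vertices $(0,0)$, $(1,0)$, $(a,b)$ and the triangle with vertices $(0,0)$, $(0,1)$, $(b,d)$. We need $k\in\Z^2$ such that
\begin{align}\label{eq-goal}
(u_1,u_2):=16k-(a+b+1,\,b+d+1)\in5P.
\end{align}
Put $\Delta=ad-b^2$ and $x_+=\max(x,0)$. Using the edge normals of the two triangles, we find that $5P$ is defined by $u_1,u_2\ge0$ and
\begin{equation}\label{eq-ineq}
\begin{aligned}
au_2-bu_1&\le5\max(a,\Delta),&\quad bu_1-(a-1)u_2&\le5b+5(d-\Delta)_+,\\
du_1-bu_2&\le5\max(d,\Delta),&\quad bu_2-(d-1)u_1&\le5b+5(a-\Delta)_+.
\end{aligned}
\end{equation}
The area of $P$ is
\[
\mathcal A=b+\max(a,\Delta)+(d-\Delta)_+.
\]

\textit{Case 1: $b+d\le6$.} For $(3,2,2)$ take $k=(1,1)$. Otherwise take $k_2=1$, so that $u_2=15-b-d$. Then \eqref{eq-ineq} holds for all $u_1$ in the interval shown below. For $a\ge a_0$ this interval has length at least $16$, so it contains an integer $u_1\equiv-(a+b+1)\pmod{16}$. The last column gives such an integer for the remaining values of $a$.
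\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{cccc}
\toprule
$(b,d)$&interval for $u_1$&$a_0$&$(a,u_1)$ for $a<a_0$\\
\midrule
$(1,2)$&$[2a+5,\,5a+3]$&$6$&$(3,11),(5,25)$\\
$(1,3),(1,4),(1,5)$&$[3,\,5a]$&$4$&\\
$(2,1)$&$[7a/2,\,5a+4]$&$8$&$(5,24),(6,23),(7,38)$\\
$(2,2)$&$[a/2+10,\,5a+1]$&$6$&$(5,24)$\\
$(2,3)$&$[5,\,5a]$&$5$&$(4,9)$\\
$(2,4)$&$[3,\,9a/2]$&$5$&\\
$(3,2)$&$[5a/3,\,(10a+5)/3]$&$9$&$(7,21),(8,20)$\\
$(3,3)$&$[6,\,3a+2]$&$7$&$(4,8),(5,7),(6,6)$\\
$(4,2)$&$[a,\,(9a+11)/4]$&$11$&$(9,18),(10,17)$\\
$(3,1),(4,1),(5,1)$&$[\frac{(9-b)a}b,\,5+\frac{(14-b)(a-1)}b]$&$b^2+1$&\\
\bottomrule
\end{tabular}
\end{center}

In the remaining cases $b+d\ge7$, and hence $a\ge5$. Let $\sigma\in\N$ be the lattice width of $P$. The width of $P$ in the direction $w$ is
\[
\operatorname{diam}\{0,w_1,(Aw)_1\}+\operatorname{diam}\{0,w_2,(Aw)_2\}.
\]
It is at least $|w_1|+|w_2|$. It is at least $b+d$ for nonzero $w\in\N^2$, and it exceeds $a$ for $w=(m,-1)$ with $m\ge2$. So if $\sigma\le4$, then $\sigma$ is attained at $w=(1,-m)$ with $1\le m\le3$. Putting $p=a-mb$ and $r=md-b$, we then have
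\begin{align}\label{eq-sigma}
\sigma=\operatorname{diam}\{0,1,p\}+\operatorname{diam}\{0,m,r\},\qquad p+mr=w^{\mathrm T}Aw>0.
\end{align}
If $m=1$, we also have $p>r$, because $a>d$.

\textit{Case 2: $b+d\geq 7$, $\sigma\le3$ and $b\ge8$.} By \eqref{eq-sigma}, one of the following holds:
\begin{itemize}
\item $m=1$ and $(p,r)\in\{(1,0),(2,0),(2,1)\}$;
\item $m=2$, $p\in\{0,1\}$ and $r\in\{0,1,2\}$.
\end{itemize}
Define $\beta_1,\beta_2$ by
\[
p\alpha_1+\beta_1=r\alpha_2+m\beta_2=\tfrac12,
\]
so that $\kappa_1=m\kappa_2$. If $p\le1$, fix $\alpha_2=\frac18$ and let $\alpha_1$ run through $[\frac18,\frac38]$. If $p=2$, fix $\alpha_1=\frac18$ and let $\alpha_2$ run through $[\frac18,\frac38]$. All angles remain at least $\frac18$, and $\kappa_2$ runs through an interval of length $b/8\ge1$. Thus $\kappa$ takes a value in $\Z^2$.

\textit{Case 3: all other matrices with $b+d\ge7$.} Suppose that \eqref{eq-goal} has no solution. Then a translate of $\frac5{16}P$ contains no lattice point. Lemma \ref{lem-flat} gives $\sigma\le6$, and it gives $\mathcal A\le8\sigma^2/(5\sigma-16)$ for $\sigma=4,5,6$. If $\sigma\le3$, then $b\le7$, and the possibilities for $(m,p,r)$ in Case 2 give $\mathcal A\le30$. Consequently
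\[
\mathcal A\le22,\qquad\text{or}\qquad \sigma\le4\ \text{ and }\ \mathcal A\le32.
\]

The matrices of the first kind are found from $a+b\le22$ and $\Delta+b\le22$. Those of the second kind are found from \eqref{eq-sigma}. Apart from $(9,7,6)$, all of them occur in the next table, where a range of $a$ is written with a dash. Substitution into \eqref{eq-ineq} shows that the stated $k$ solves \eqref{eq-goal}.
\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c>{\raggedright\arraybackslash}p{0.8\textwidth}}
\toprule
$k$&$(a,b,d)$\\
\midrule
$(1,1)$&(5--7,3,4), (6,4,3), (5--8,4,4), (6--7,4,5), (7--8,5,4), (6--8,5,5), (7--8,5,6), (8--9,6,5), (7--9,6,6), (8,6,7), (8,7,7)\\
$(2,1)$&(8--11,4,3), (13--16,5,2), (10--14,5,3), (11,5,4), (13--19,6,3), (12--14,6,4), (21--22,7,3), (13--16,7,4), (14,7,5), (18,8,4), (15,8,5), (17,9,5), (20,9,5)\\
$(3,1)$&(17,5,2), (19,6,2), (24,8,3)\\
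$(2,2)$&(9--10,7,7), (9,7,8), (11,8,8), and $(b+2,b,b-1)$ for $9\le b\le14$\\
$(3,2)$&(7,4,3), (9,5,3), (9--10,5,4), (10--11,6,4), (10,6,5), (10--12,7,5), (14,8,5), (12--13,8,6), (13,9,7)\\
$(4,2)$&(22,10,5)\\
$(4,3)$&(10,7,6), (11,8,7)\\
$(5,3)$&(19,10,6)\\
$(6,5)$&(10,8,7)\\
\bottomrule
\end{tabular}
\end{center}
This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-growth}]
By Proposition \ref{prop-adm}, the results of Section \ref{sec-asym} apply. Any $k\in\mathcal K$ gives a solution of \eqref{eq-system} with $D(z_1)+D(z_2)=V>v_3$. By Proposition \ref{prop-nonzero},
\[
H(X):=\sum_{k\in\mathcal K}c_k\tq^{\,s_k}g_k=\sum_\nu H_\nu\, e(-\nu X)
\]
is an absolutely convergent series with distinct real frequencies $\nu$, and some $H_\nu$ is nonzero. The function $H$ is bounded. It does not tend to $0$, because $H_\nu$ is the mean value of $H(X)e(\nu X)$ on $[0,\infty)$. Since $q^C\to1$, the theorem follows from Proposition \ref{prop-asym}.
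\end{proof}

\subsection{The remaining families}
For the infinite families excluded by \eqref{eq-generic}, the system \eqref{eq-system} reduces to a single equation.

\begin{lemma}\label{lem-one}
Let $\lambda\in\frac12\Z$ with $\lambda\ge1$, and let $z\in(0,1)$ satisfy $1-z=z^\lambda$. If all conjugates of $z$ are real, then $\lambda\in\{1,2\}$.
\end{lemma}
\begin{proof}
Let $\lambda>1$. The equation $z^{2\lambda}=(1-z)^2$ shows that $z$ and $1-z$ are algebraic units. In particular, $z$ is irrational. The equation $|x|^\lambda=|1-x|$ has only one real solution besides $z$, and it is negative. So the minimal polynomial of $z$ has the form $x^2+mx-1$. Its value $m$ at $x=1$ is positive and is a unit. Hence $m=1$ and $\lambda=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Assume (1) or (2). If $f_{A,B,C}$ is modular, it is invariant under $\tau\mapsto\tau/(N\tau+1)$ for some $N\ge1$. Then $f_{A,B,C}(1/(X-iY))$ is periodic in $X$, and hence bounded. Under either assumption, Theorem \ref{thm-growth} therefore shows that \eqref{eq-generic} fails.

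Let $z$ be the solution of \eqref{eq-system} in $(0,1)^2$. By Lemma \ref{lem-CGZ} or by (2), the sum $D(z_1)+D(z_2)$ vanishes at every conjugate of $z$. Unless $A=(4,2,2)$, one of the following cases occurs.
\begin{itemize}
\item Let $a=d$. By uniqueness $z_1=z_2$, so $1-z_1=z_1^{a+b}$ and $z_1$ is totally real. Lemma \ref{lem-one} gives $a+b\le2$. Since $b<a$, the matrix is $(1,0,1)$ or $(2,0,2)$.
\item Let $b=0$ and $d\le2$. Then $z_2$ is totally real, and hence so is $z_1$. Lemma \ref{lem-one} gives $a\le2$.
\item Let $b=d=1$. Every solution satisfies $z_2=1/(1+z_1)$ and $1-z_1^2=z_1^a$. By \eqref{eq-D},
\begin{align}\label{eq-half}
D(z_1)+D(z_2)=\tfrac12D(z_1^2).
\end{align}
Lemma \ref{lem-one}, applied to $z_1^2$, gives $a\in\{2,4\}$.
\end{itemize}
This proves (3).

Conversely, assume (3). For the three diagonal matrices all solutions of \eqref{eq-system} are real. For $(2,1,1)$ and $(4,1,1)$ the number $z_1^2$ is real, and \eqref{eq-half} applies. For $(4,2,2)$, elimination gives
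\[
z_2=(z_1^2+z_1-1)/z_1^2,\qquad z_1^3+2z_1^2-z_1-1=0,
\]
and this cubic has three real roots. Thus (2) holds.

Finally, recall the identities of Euler and of Rogers and Ramanujan \cite{Andrews}:
\[
\sum_{n\ge0}\frac{q^{n(n-1)/2}x^n}{(q;q)_n}=(-x;q)_\infty,\qquad
\sum_{n\ge0}\frac{q^{n^2}}{(q;q)_n}=\frac1{(q;q^5)_\infty(q^4;q^5)_\infty}.
\]
They show that the three diagonal matrices are modular. For $A=(a,1,1)$ and $B=(0,\frac12)$, summing over $n_2$ gives
\[
f_{A,B,0}(\tau)=(-q;q)_\infty\sum_{n\ge0}\frac{q^{an^2/2}}{(q^2;q^2)_n}.
\]
For $a=2$ and $a=4$, the same two identities evaluate this sum. For $A=(4,2,2)$, the Andrews--Gordon identity \cite{Andrews} gives
\[
f_{A,0,0}(\tau)=\frac{(q^3;q^7)_\infty(q^4;q^7)_\infty(q^7;q^7)_\infty}{(q;q)_\infty}.
\]
Each of these products becomes a modular function after multiplication by a rational power of $q$. Thus (1) holds.
\end{proof}

\begin{rem}
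The proof of Proposition \ref{prop-asym} does not use the sign of $b$. The sign is needed in \eqref{eq-monotone}, in Proposition \ref{prop-adm}, and to ensure that $g_k$ begins with the term $h=0$. For $b<0$ the answer is also different in kind, since the matrices $(a,1-a,a)$ with $a\geq 2$ form an infinite modular family \cite{Zagier}.
\end{rem}

\end{document}
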